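\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\title{On the parameterized complexity and the approximability of \textsc{Metric Dimension} on series-parallel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\NP}{{\sf NP}}
\newcommand{\FPT}{{\sf FPT}}
\newcommand{\MD}{\textsc{Metric Dimension}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\spike}{spike}

\begin{document}
\maketitle

\begin{abstract}
\MD{} asks for a smallest set of vertices whose distances identify every vertex of a graph. Its complexity on series-parallel graphs, that is, on graphs of treewidth at most two, was open until Benoit recently proved it \NP-complete. That reduction leaves open whether small solutions can be found efficiently and how well the optimum can be approximated. We settle both questions. On $n$-vertex graphs of treewidth at most two:
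\begin{itemize}
\item \MD{} is fixed-parameter tractable in the solution size $k$, with running time $2^{\Oh(k^2)}\cdot n^{\Oh(1)}$,
\item \MD{} admits a polynomial-time approximation scheme.
\end{itemize}
The main step is structural. Although the two sides of a separator of size two may interact through many pairs of vertices, $\Oh(k^2+\log n)$ bits suffice to certify that the two parts of a solution are compatible.
\end{abstract}

\section{Introduction and Related Works}

A vertex $w$ of a connected graph \emph{resolves} two vertices $u$ and $v$ if $d(w,u)\neq d(w,v)$. A set $L$ is \emph{resolving} if every two distinct vertices are resolved by one of its elements, which are called \emph{landmarks}. The notion is due to Slater~\cite{Slater} and to Harary and Melter~\cite{HM}, and \MD{} is the problem of finding a smallest resolving set. The problem is not local: two distant vertices may be resolved by a landmark far from both. For this reason, small separators do not lead to the usual dynamic programs.

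\subparagraph*{Known results.}
\MD{} is polynomial on trees~\cite{Slater,HM,KRR}. D\'iaz et al.~\cite{Diaz} showed that it is polynomial on outerplanar graphs and \NP-hard on planar graphs. Bonnet and Purohit~\cite{BP} proved it ${\sf W[1]}$-hard when parameterized by treewidth, and Li and Pilipczuk~\cite{LP} proved it \NP-hard for treewidth $24$. The case of treewidth two was raised repeatedly~\cite{Gutin,BP,LP,BDP}, until Benoit~\cite{Benoit} proved it \NP-complete.

With the solution size $k$ as parameter, the problem is ${\sf W[2]}$-hard even on subcubic graphs~\cite{HN}. It is \FPT{} on interval graphs~\cite{Foucaud} and more generally on graphs of bounded tree-length~\cite{Belmonte}. These results do not cover series-parallel graphs, whose tree-length is unbounded.

As for approximation, a ratio $\Oh(\log n)$ is achievable in general~\cite{KRR}, and this is optimal even on subcubic graphs unless ${\sf P}=\NP$~\cite{HN}.

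\subparagraph*{Our contributions.}
In the instances of~\cite{Benoit}, the solution size grows linearly with the encoded formula, and satisfiability changes the optimum by only one. They therefore decide neither the parameterized complexity nor the approximability of the problem on series-parallel graphs. To our knowledge, neither an \FPT{} algorithm nor an approximation scheme was known for this class. We provide both (see Figure~\ref{fig:results}).

\begin{figure}[h]
\centering
\begin{tabular}{c||c|c|c}
 & outerplanar & treewidth $\le 2$ & general\\ \hline
exact & polynomial~\cite{Diaz} & \NP-hard~\cite{Benoit} & \NP-hard~\cite{KRR}\\
parameter $k$ & polynomial & \FPT{} (Theorem~\ref{thm:fpt}) & ${\sf W[2]}$-hard~\cite{HN}\\
approximation & exact & PTAS (Theorem~\ref{thm:ptas}) & $\Theta(\log n)$~\cite{KRR,HN}
\end{tabular}
\caption{The complexity of \MD{}.}\label{fig:results}
\end{figure}

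Consider a separator of size two with sides $A$ and $B$. For a pair inside $A$, only two landmarks of $B$ matter. The difficulty lies in the pairs of $A\times B$, for which any of the $k$ landmarks may matter. Listing the landmarks takes $k\log n$ bits, which only gives time $n^{\Oh(k)}$. We show that a constant number of vertices and integers, together with $\Oh(k^2)$ further bits, determine which side is responsible for each pair that has to be checked.

Some ingredients have earlier counterparts. Keeping only extreme landmarks, and tracing an unresolved pair back to a minimal one, are in the spirit of~\cite{Diaz}. The dynamic program keeps representative partial solutions, as in~\cite{BCKN}. The approximation scheme uses the standard strategy of repeatedly cutting off a part whose optimum is a large constant.

\medskip
Section~\ref{sec:def} introduces the decomposition and states the theorems. Section~\ref{sec:struct} analyzes the pairs crossing a separator. Section~\ref{sec:algo} derives the two algorithms.

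\section{Definition of the Pieces and Related Concepts}\label{sec:def}

\subsection{Preliminaries}

\subparagraph*{Notations.}
Throughout, $G=(V,E_G)$ is a connected graph of treewidth at most two, with $n\ge2$ vertices and maximum degree $\Delta$. Distances, neighbors and geodesics (shortest paths) refer to $G$. We say that $x$ \emph{sees $u$ through $c$} if $d(x,c)+d(c,u)=d(x,u)$. To an ordered pair $(u,v)$ we associate the function
\[g(x)=d(x,u)-d(x,v),\]
so that $x$ resolves the pair if and only if $g(x)\ne0$. A set of vertices is \emph{occupied} if it contains a landmark.

\medskip\noindent\MD{}$(k)$\\
\textbf{Input:} A connected graph $G$ and an integer $k$.\\
\textbf{Output:} A resolving set of $G$ of size at most $k$, if one exists.

\medskip
The next bound is a simple instance of linear neighborhood complexity (see~\cite{JR}).

\begin{lemma}\label{lem:degree}
If $G$ has a resolving set $L$ of size $k$, then $\Delta\le 6k(1+3^6)$.
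\end{lemma}
\begin{proof}
Take a tree decomposition of width at most two whose tree is subcubic. Mark at most $k$ nodes whose bags contain $L$, and also the branching nodes of the smallest subtree containing them. At most $2k$ nodes are marked. Removing them leaves at most $6k$ subtrees, each adjacent to at most two marked nodes. The vertices appearing only in one such subtree are separated from $L$ by at most six vertices, so they are determined by their distances to these six. Hence any vertex has at most $3^6$ neighbors among them. The marked bags contain at most $6k$ further vertices.
\end{proof}

\subsection{Pieces, fans and covered vertices}

We fix a $2$-tree $H$ having $G$ as a spanning subgraph. It can be found in polynomial time.

\begin{definition}[piece]
A \emph{piece} $(P;p,q)$ consists of an edge $pq$ of $H$ and a possibly empty union $P$ of components of $H-\{p,q\}$, called the \emph{components} of $P$. The vertices $p$ and $q$ are its left and right \emph{terminals}, and $\overline P=P\cup\{p,q\}$. A piece is \emph{prime} if it has exactly one component.
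\end{definition}

Let $(P;p,q)$ be prime. As $H$ is chordal and $2$-connected, some $m\in P$ is adjacent in $H$ to both terminals. We fix one and call it the \emph{middle} of $P$. As $H$ has no $K_4$ minor, $P\setminus\{m\}$ splits into two pieces $(P';p,m)$ and $(P'';m,q)$, the \emph{halves} of $P$. The \emph{children} of a piece are its halves if it is prime, and its components otherwise. Its \emph{descendants} are defined accordingly and include the piece itself.

Every path from $P$ to $V\setminus P$ meets a terminal. The \emph{offset} of a vertex $x$ relative to the piece is $o(x)=d(x,p)-d(x,q)$. The \emph{extremes} of a non-empty set are one element of smallest offset and one of largest offset. A vertex $u\in P$ is \emph{regular} if neither terminal sees $u$ through the other.

\begin{lemma}\label{lem:basic}
Let $(u,v)$ be a pair and $(P;p,q)$ a piece.
\begin{enumerate}
\item[(i)] If $x$ sees $u$ through $c$, then $g(c)\le g(x)$. If $x$ sees $v$ through $c$, then $g(c)\ge g(x)$. In both cases, equality implies that $x$ sees both $u$ and $v$ through $c$.
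\item[(ii)] Suppose that every vertex of a set $W$ sees each of $u$ and $v$ through a terminal. Then on $W$, $g$ is a monotone function of the offset, with values between $g(p)$ and $g(q)$. In particular, $W$ resolves the pair if and only if one of its extremes does.
\item[(iii)] If $P$ is prime and $x\in P$ sees $u\in P$ through both terminals, then $u$ is not regular.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) is the triangle inequality. For (ii), we have
\[g(w)=\min\{o(w)+d(p,u),\,d(q,u)\}-\min\{o(w)+d(p,v),\,d(q,v)\}.\]
This expression is monotone in $o(w)$. It equals $g(p)$ and $g(q)$ at the two ends of the range $[-d(p,q),d(p,q)]$.

For (iii), suppose that $u$ is regular and take geodesics from $x$ to $u$ through $p$ and through $q$. Each avoids the other terminal, so both stay in $\overline P$. Their parts before the terminals together join $p$ to $q$ through $P$, so one of these parts contains the middle $m$. The same holds for their parts after the terminals. Since a geodesic visits $m$ only once, we may assume that $m$ precedes $p$ on the first and follows $q$ on the second. Then $q$ sees $u$ through $m$, hence through $p$, a contradiction.
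\end{proof}

\begin{definition}[fan]
Let $P$ be a piece with terminals $z$ and $y$, and let $x\in P$. The \emph{fan from $z$ to $x$} is built from $F_0=P$ and $y_0=y$ as follows. Suppose that $x\in F_i$, where $F_i$ has terminals $z,y_i$. The component of $F_i$ containing $x$ has a middle $y_{i+1}$, a half $F_{i+1}$ with terminals $z,y_{i+1}$, and a half $K_i$ with terminals $y_{i+1},y_i$. The other components of $F_i$ form a piece $J_i$. We stop at the first $r$ such that $x\notin F_r$, and set $J_r=F_r$.
\end{definition}

Thus $P$ is partitioned into the vertices $y_1,\dots,y_r$, the pieces $K_0,\dots,K_{r-1}$ chained between consecutive $y_i$, and the pieces $J_0,\dots,J_r$, where $J_i$ has terminals $z,y_i$. We have $x\in K_{r-1}\cup\{y_r\}$, and $x=y_r$ if $x$ is a neighbor of $z$.

\begin{definition}[covered vertex, spike, root]
Let $L$ be any set of landmarks. A vertex $u\in P$ is \emph{covered} in the piece $P$ if every landmark sees $u$ through a terminal of $P$. The set $\spike(c)$ consists of the vertices that every landmark sees through $c$. A vertex $u$ is a \emph{root} if it lies in no $\spike(c)$ with $c\neq u$, that is, if no neighbor of $u$ is closer than $u$ to every landmark.
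\end{definition}

Only the landmarks in $P$ matter for being covered in $P$. If $L$ is resolving, then $\spike(c)$ has at most one vertex at each distance from $c$, and it contains every geodesic from $c$ to one of its vertices. It is therefore the unique geodesic from $c$ to its farthest vertex.

\begin{lemma}\label{lem:covered}
Let $L$ be any set of landmarks, $(P;p,q)$ a piece, $u\in P$ and $v\notin P$.
\begin{enumerate}
\item[(i)] If $g(p),g(q)\le0$ and $L\cap P$ does not resolve $(u,v)$, then $u$ is covered.
\item[(ii)] Suppose that $u$ is covered and regular, and that it is the middle of its component or lies in the half with terminal $z\in\{p,q\}$. Then all vertices other than $z$ on a geodesic from $z$ to $u$ are covered.
\item[(iii)] If some vertex is covered, then some neighbor of a terminal is covered. If $L$ resolves all pairs of $P$, at most six such neighbors are covered.
\end{enumerate}
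\end{lemma}
\begin{proof}
(i) A landmark of $P$ sees $v$ through a terminal, and equality holds in Lemma~\ref{lem:basic}(i).

(ii) Let $y$ be the other terminal, $m$ the middle and $P'$ the half at $z$. The geodesic avoids $y$, so every vertex $c\neq z$ on it lies in $P'\cup\{m\}$. A landmark $w$ that sees $u$ through $z$ also sees $c$ through $z$. Any other landmark $w$ has a geodesic to $u$ that avoids $z$ and passes through $y$ and then $m$. So $w\notin P'$, and $w$ sees $c$ through $z$ or $m$, hence through $z$ or $y$.

(iii) For a regular covered vertex, apply (ii). If a covered vertex $u$ is not regular, all landmarks see it through one and the same terminal. Then all vertices of $P$ on a geodesic from that terminal to $u$ are covered. Finally, if $L$ resolves all pairs of $P$, covered vertices are determined by their distances to $p$ and $q$. This leaves three possibilities for the neighbors of each terminal.
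\end{proof}

\subsection{Detailed Results}

\begin{theorem}\label{thm:fpt}
On graphs of treewidth at most two, \MD{}$(k)$ can be solved in time $2^{\Oh(\Delta^2+k)}\cdot n^{\Oh(1)}$, and in time $2^{\Oh(k^2)}\cdot n^{\Oh(1)}$.
\end{theorem}

\begin{theorem}\label{thm:ptas}
For every $\varepsilon\in(0,1]$, a resolving set of size at most $1+\varepsilon$ times the minimum can be computed in time $n^{\Oh(1/\varepsilon)}$ on graphs of treewidth at most two.
\end{theorem}

Both algorithms are deterministic. The proofs are given in Section~\ref{sec:algo}.

\section{The Structure of the Pairs Crossing a Separator}\label{sec:struct}

In this section, $L$ is a resolving set of size at most $k$.

\begin{definition}[describable]
An object depending on $L$ is \emph{describable} if a fixed polynomial-time algorithm computes it from $G$, $H$, the piece under study, and an advice string of $\Oh(\Delta^2+k+\log n)$ bits. Only the advice may depend on $L$.
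\end{definition}

The advice can name a constant number of vertices, integers bounded by $\Oh(n)$, spikes, and descendants of the piece. Each construction below combines a constant number of describable objects, except where we count the bits explicitly.

\subsection{The Covered Vertices}

\begin{lemma}\label{lem:C}
Let $C$ be the set of covered vertices of a piece $(P;p,q)$.
\begin{enumerate}
\item[(a)] There are a describable set $C_0\subseteq C$ and a describable set $\Lambda$ of $\Oh(\Delta)$ integers such that every vertex of $C\setminus C_0$ is a non-root whose offset is in $\Lambda$.
\item[(b)] For every $\lambda$, the set of vertices of $C$ with offset $\lambda$ is describable.
\item[(c)] Given $\lambda$ and the covered neighbors of the terminals, $\Oh(1)$ bits of advice suffice to compute a subset of $C$ containing every root of $C$ with offset $\lambda$.
\end{enumerate}
\end{lemma}
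\begin{proof}
The covered vertices that are not regular lie in $\spike(p)\cup\spike(q)$, so they are not roots. We put the intersection of these two spikes with $P$ in $C_0$.

Let $z$ be a terminal, $y$ the other terminal, and $e$ a covered neighbor of $z$. Consider the fan from $z$ to $e=y_r$. Let $C_e$ be the set of regular covered vertices of $F_1\cup\{y_1\}$ that $z$ sees through $e$. By Lemma~\ref{lem:covered}, every regular covered vertex belongs to one of at most six such sets, so we may treat one of them.

If $u\in C_e$ lies in $\{y_i\}\cup J_i\cup K_{i-1}$, a geodesic from $z$ through $e$ to $u$ avoids $y$. It therefore passes through $y_r,\dots,y_i$, and these vertices are covered. We use two observations.

\smallskip\noindent\emph{Observation 1. If $u\in C_e\cap J_i$, then $u\in\spike(y_i)$ and $o(u)=o(y_i)$.}
Indeed, every landmark and both terminals see $u$ through $z$ or $y_i$, and $z$ sees $u$ through $y_i$.

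\smallskip\noindent\emph{Observation 2. Let $1\le i<r$ and suppose that $y_{i+1}$ is covered. If $K_i$ is occupied, then $y_i$ is not covered, and every covered $u\in K_i$ satisfies $u\in\spike(y_{i+1})$ and $o(u)=o(y_{i+1})$. If $K_i$ is not occupied, there is $\theta$ such that $u\in K_i\cup\{y_i\}$ is covered exactly when $d(u,y_{i+1})-d(u,y_i)\le\theta$.}

Let $w\in K_i$ be a landmark. It sees $y_{i+1}$ through $p$ or $q$, so $d(w,y_i)<d(w,y_{i+1})$. A geodesic from $w$ that meets $p$ or $q$ and ends at $u\in K_i\cup\{y_i\}$ visits both terminals of $K_i$, and it visits $y_i$ first. Hence $u\ne y_i$, and both $w$ and $y_i$ see $u$ through $y_{i+1}$. So does every vertex outside $K_i$. This proves the first assertion.

Now suppose that $K_i$ is not occupied. A landmark that sees $y_i$ through $p$ or $q$ sees all of $K_i\cup\{y_i\}$ in this way. Any other landmark $w$ sees $u$ through $p$ or $q$ exactly when it sees $u$ through $y_{i+1}$, that is, when $d(u,y_{i+1})-d(u,y_i)\le d(w,y_i)-d(w,y_{i+1})$. This proves the second assertion.

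\smallskip\noindent\emph{Proof of (a).}
Let $a\ge1$ be the least index such that $y_a,\dots,y_r$ are all covered. We add to $C_0$:
\begin{itemize}
\item the vertices $y_i$ and the pieces $K_i$ for $i\ge a$, which are entirely covered by Observation~2,
\item the unoccupied pieces $J_i$ for $i\ge a$, which are entirely covered,
\item the covered vertices of $K_{a-1}$, if $a>1$ and $K_{a-1}$ is not occupied.
\end{itemize}
For $i\ge a$, a landmark of $J_i$ sees $y_i$ through $z$. So an occupied $J_i$ contains a neighbor of $z$, and $\Delta$ bits tell which of these pieces are occupied. Together with $e$, $a$ and one threshold, this describes the added vertices.

By the observations, each $u\in C_e\setminus C_0$ lies in $\spike(y_i)\setminus\{y_i\}$ and has the offset of $y_i$, for some $i\ge a$ such that $i=a$ or $J_i$ contains a neighbor of $z$. We put these at most $\Delta+1$ offsets in $\Lambda$.

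\smallskip\noindent\emph{Proof of (b).}
Let $i\ge a$ be the largest index with $o(y_i)=\lambda$, if there is one. If $u\in C_e\setminus C_0$ has offset $\lambda$, then $z$ sees $u$ through $y_i$. So does $y$, because the offsets are equal. As $u$ is covered, $u\in\spike(y_i)$. Conversely, $\spike(y_i)\cap P\subseteq C$. Thus $C_0$ and at most six spikes determine the required set.

\smallskip\noindent\emph{Proof of (c).}
Let $T$ be the set of regular vertices $u$ of offset $\lambda$ such that $z$ sees $u$ through $e$ and $u\in K_i\cup\{y_i\}$ for some $1\le i<r$ with $o(y_{i+1})\ne\lambda$. This set is computed without advice. It contains every root $u\neq e$ of $C_e$ with offset $\lambda$: Observation~1 excludes $u\in J_i$, and $o(y_{i+1})=\lambda$ would give $u\in\spike(y_{i+1})$. It suffices to show that $T$ is contained in $C$ or disjoint from $C$, since one bit then tells which.

Let $\psi(x)=d(y,x)-d(z,x)$. This function is constant on $T$ and does not increase along geodesics from $z$. If $u\in T$ has index $i$, then $\psi(y_{i+1})>\psi(u)$. So $y$ sees $u$ through $y_i$ rather than $y_{i+1}$, which gives $\psi(u)\ge\psi(y_i)$. A vertex $u'\in T$ of index $i'<i$ would satisfy $\psi(y_i)\ge\psi(y_{i'+1})>\psi(u')$, which is impossible.

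Hence all vertices of $T$ have the same index $i$. As $z$ sees them through $y_{i+1}$ and $y$ sees them through $y_i$, they have the same value of $d(u,y_{i+1})-d(u,y_i)$. If one of them is covered, then $y_{i+1}$ is covered. By Observation~2, $K_i$ is then unoccupied and all of $T$ is covered.
\end{proof}

\subsection{The Pairs Resolved in Opposite Ways by the Terminals}

\begin{definition}[admissible pair]
A pair $(u,v)$ is \emph{admissible} for $(P;p,q)$ if $u\in P$, $v\notin P$, $g(p)<0<g(q)$, and every landmark outside $P$ sees $u$ through $p$. Its \emph{line} is the integer $d(p,u)-d(q,v)$.
\end{definition}

The condition on the landmarks outside $P$ is an upper bound on $o(u)$. So the set of admissible pairs is describable.

\begin{lemma}\label{lem:U}
Let $U$ be the set of admissible pairs that $L\cap P$ does not resolve.
\begin{enumerate}
\item[(a)] There are a line $\lambda_0$ and a describable subset of $U$ that contains every pair $(u,v)\in U$ outside the line $\lambda_0$ such that $u$ is a root.
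\item[(b)] For every line, there are a describable set $D$ of pairs and a describable family of disjoint subsets of $P$, called \emph{rooms}, with the following property. The pairs of $U$ on this line are exactly the pairs $(u,v)\in D$ such that $u$ lies in no occupied room.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: descendants.}
Let $(u,v)\in U$ and let $(Q;p',q')$ be an occupied descendant containing $u$. We claim that
\begin{equation}\label{eq:signs}
g(p')<0\le g(q'),\qquad p\text{ sees }u\text{ through }p',\qquad q'\text{ sees }v\text{ through }q.
\end{equation}
We argue by induction from $P$ downwards. By Lemma~\ref{lem:basic}(i), a geodesic from the left terminal of a piece to $u$ avoids its right terminal. So if $u$ lies in a right half, this geodesic passes through the middle. This proves the two statements on $p'$. A landmark of $Q$ sees $v$ through a terminal where $g\ge0$, which must be $q'$. Finally, $q'$ cannot see $v$ through $p$.

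By \eqref{eq:signs}, $d(p',u)-d(q',v)$ differs from the line of $(u,v)$ by a constant depending only on $Q$.

Now suppose that $u$ is covered in $Q$. If $g(q')=0$, the line determines the offset of $u$ in $Q$. If $g(q')>0$, no landmark of $P$ sees $u$ through $q'$, and so $u\in\spike(p')$. Together with Lemma~\ref{lem:C}, this yields the following for every descendant $Q$. The case of an unoccupied $Q$ is trivial, since all its vertices are covered.
\begin{quote}
$(\ast)$ Some describable set of covered vertices of $Q$ contains all covered roots of $Q$. For each line, some describable set of covered vertices of $Q$ contains every covered $u\in Q$ that is the first vertex of a pair of $U$ on this line.
\end{quote}

\smallskip\noindent\emph{Step 2: the live chain.}
Call a descendant $(Q;p',q')$ \emph{live} if some $(u,v)\in U$ has $u\in Q$ not covered in $Q$. Then $Q$ is occupied, and $g(q')>0$ by Lemma~\ref{lem:covered}(i). The same pair shows that the ancestors of $Q$ are live.

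If $Q$ is prime and one of its halves is live, then the other half and the middle contain no landmark. Indeed, $g$ is positive at both terminals of the other half, or negative at both, and Lemma~\ref{lem:basic}(ii) applies.

Suppose that $Q$ is not prime. Some landmark $w$ in the component of $u$ does not see $u$ through a terminal, so this component is live. A landmark $x$ in another component sees $u$ through $p'$ and $v$ through $q'$, while $w$ sees $v$ through $q'$. With offsets taken in $Q$,
\begin{equation}\label{eq:offset}
o(x)=d(q',v)-d(p',u)<o(w).
\end{equation}
So a live component contains a landmark of larger offset than all landmarks in the other components. Hence only one component is live.

If $P$ is not live, then $u$ is covered in $P$ for all pairs of $U$. The lemma then follows from $(\ast)$ and Lemma~\ref{lem:basic}(ii), with no rooms.

Otherwise the live pieces form a chain $P=P_0\supset\dots\supset P_r$, where $P_i$ has terminals $p_i,q_i$ and $P_r$ is prime. Fix $(u_0,v_0)\in U$ with $u_0\in P_r$, and a landmark $w_0\in P_r$ that sees $u_0$ through no terminal of $P_r$. Let $\lambda_0$ be the line of $(u_0,v_0)$, and let $j$ be the largest index with $L\cap P\subseteq P_j$. We single out two zones.

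The \emph{upper zone} consists of the admissible pairs with $u\notin P_j$ or with $u$ covered in $P_j$. There, the extremes of $L\cap P_j$ decide membership in $U$. By $(\ast)$, statements (a) and (b) hold in this zone, with no exceptional line and no rooms.

The \emph{lower zone} consists of the admissible pairs in which $u$ is the middle of $P_r$ or is covered in a half of $P_r$. It contains all pairs of $U$ with $u\in P_r$. Whether $L\cap P_r$ resolves such a pair is decided by the extremes of the landmarks in each half, and by the middle if it is a landmark. If $j=r$, applying $(\ast)$ to both halves completes the proof.

So assume that $j<r$. Then $P_j$ is not prime, and it has a landmark $x$ outside $P_{j+1}$. A pair of $U$ outside the upper zone has $u$ in the live component $P_{j+1}$. By \eqref{eq:offset}, its line is determined by $o(x)$, so it equals $\lambda_0$. This proves (a), and also (b) for every line other than $\lambda_0$.

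\smallskip\noindent\emph{Step 3: the line $\lambda_0$.}
Consider an admissible pair $(u,v)$ on this line, and let $i$ be the largest index with $u\in P_i$. Call the pair \emph{aligned} if $g(w_0)=0$, $g(q_i)\ge0$, and $p$ sees $u$ through $p_i$. The set of aligned pairs is describable, and by \eqref{eq:signs} it contains all pairs of $U$ on the line. Fix an aligned pair and set
\[h(x)=d(x,u)-d(x,q)-d(q,v),\qquad \rho(x,c)=d(x,c)+d(c,u)-d(x,q)-d(q,v).\]
Define $h_0$ and $\rho_0$ in the same way for $(u_0,v_0)$.

Since $g(p)<0$, the functions $g$ and $h$ have the same sign on $\overline P$. Likewise, $h_0$ vanishes on $L\cap P$. We have $h(x)\le\rho(x,c)$, with equality exactly when $x$ sees $u$ through $c$. For every landmark $x\in P$:
\begin{enumerate}
\item[(1)] If $h(c)\ge0$, then $\rho(x,c)\ge0$, by the triangle inequality.
\item[(2)] For every $l$, $\rho(x,p_l)\ge\rho_0(x,p_l)\ge0$. The first inequality is an equality for $l=i$, and the second is strict for $x=w_0$.
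\end{enumerate}
For (2), note that $d(p_l,u)-d(q,v)\ge\lambda_0-d(p,p_l)=d(p_l,u_0)-d(q,v_0)$, with equality for $l=i$.

A landmark $x\in P\setminus P_i$ sees $u$ through $p_i$ or $q_i$, so $h(x)\ge0$ by (1) and (2). It sees $u_0$ through $p_i$, so $h(x)\le\rho(x,p_i)=\rho_0(x,p_i)=0$. Hence it does not resolve the pair. When $i=r$, only $L\cap P_r$ matters, and the description of the lower zone applies.

Let $i<r$. By Step~2, every landmark $x\in P_i$ lies in $P_{i+1}$ or in a piece with the same terminals. So $x$ sees $v_0$ through $q_{i+1}$ and then $q$. It follows that
\[h(x)\le\rho(x,q_{i+1})=h(q_{i+1}).\]
By (2), $w_0$ does not see $u$ through $p_{i+1}$. It therefore sees $u$ through $q_{i+1}$, and $h(q_{i+1})=h(w_0)=0$. If $x$ is not in the child of $P_i$ containing $u$, then it sees $u$ through $p_{i+1}$ or $q_{i+1}$, and $h(x)=0$ by (1) and (2).

The remaining case is that $P_i$ is not prime and $x$ and $u$ lie in the same component $R\ne P_{i+1}$. We claim that $x$ then resolves the pair. Otherwise $h(x)=0$, so $x$ sees $u$ through $q_{i+1}=q_i$. It also sees $u$ through $p_i$, because $\rho(x,p_i)=\rho_0(x,p_i)=0$. By Lemma~\ref{lem:basic}(iii), one terminal of $R$ sees $u$ through the other. But $p_i$ cannot see $u$ through $q_i$, since $g(p_i)<0\le g(q_i)$. And if $q_i$ saw $u$ through $p_i$, so would $w_0$, contrary to (2).

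We thus take as rooms the components other than $P_{i+1}$ of the non-prime pieces $P_i$. They are disjoint and are determined by $P_r$. The set $D$ consists of the aligned pairs with $i<r$ and the pairs of $U$ on the line $\lambda_0$ with $i=r$.
\end{proof}

\subsection{Sharing the Pairs Between the Two Sides}

Let $(A;s,t)$ be a piece and let $B=V\setminus\overline A$, which is also a piece with terminals $s,t$. Let $E$ consist of $L\cap\{s,t\}$, the extremes of $L\cap A$ and the extremes of $L\cap B$. A pair of $A\times B$ is \emph{open} if $E$ does not resolve it. An open pair $(u,v)$ is \emph{critical for $A$} if $u$ is a root and $L\cap A$ does not resolve the pair.

\begin{proposition}\label{prop:share}
There is a describable set $Y$ of open pairs that contains every pair critical for $A$, and all of whose pairs are resolved by $L\cap B$.
\end{proposition}
\begin{proof}
Since $L$ is resolving, any open pair not resolved by $L\cap A$ may be put in $Y$. If $A$ is unoccupied, we take all open pairs. If $B$ is unoccupied, there is no critical pair. So assume that both sides are occupied.

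We treat the open pairs with $g(s)\le g(t)$, the others being symmetric. An extreme of $L\cap B$ sees $u$ through a terminal where $g\le0$, so $g(s)\le0$. If $g(t)>0$, both extremes of $L\cap B$ see $u$ through $s$. Then all landmarks outside $A$ do, as this condition is an upper bound on their offset and $t\notin L$.

\smallskip\noindent\emph{Case 1: $g(t)\le0$.}
A critical pair has $u$ covered in $A$, so $u$ belongs to the set $C_0$ of Lemma~\ref{lem:C}(a). By Lemma~\ref{lem:basic}(ii), $L\cap A$ resolves no open pair with $u\in C_0$. We put all these pairs in $Y$.

\smallskip\noindent\emph{Case 2: $g(s)<0<g(t)$.}
The pair $(u,v)$ is admissible for $(A;s,t)$. Symmetrically, $(v,u)$ is admissible for $(B;t,s)$, with the opposite line. Lemma~\ref{lem:U}(a) for $A$ handles all lines but one. On that line, we apply Lemma~\ref{lem:U}(b) to both sides and get sets $D_A$ and $D_B$, both viewed in $A\times B$. The pairs outside $D_B$ are resolved by $L\cap B$, and we put them in $Y$.

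Every open pair of $D_A\cap D_B$ is resolved, so one of its two vertices lies in an occupied room. Repeatedly take the first such pair having no vertex in a room named so far, and use one bit to name an occupied room containing one of its vertices. The rooms are disjoint, so this stops after at most $k$ steps. We put in $Y$ the pairs whose vertex $v$ lies in a named room of $B$. This includes every critical pair of $D_A\cap D_B$, since its vertex $u$ lies in no occupied room.

\smallskip\noindent\emph{Case 3: $g(s)=0<g(t)$.}
Here the line $\lambda=d(s,u)-d(t,v)$ is the offset of $v$. By Lemmas~\ref{lem:covered}(i) and~\ref{lem:basic}(ii), $L\cap B$ resolves the pair exactly when $v$ is not covered in $B$. So we may put in $Y$ all pairs with $v$ not covered, wherever these can be described. Lemma~\ref{lem:C}(a) for $B$ does this for all lines outside a set $\Lambda$ of size $\Oh(\Delta)$. Lemma~\ref{lem:C}(b) does it for a constant number of further lines, which we call \emph{explicit}. We make the line $d(s,t)$ explicit, and treat the rest of $\Lambda$ from the side of $A$.

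Let $w$ be the extreme of $L\cap A$ with largest offset, and consider a critical pair on one of the remaining lines. If $w$ saw $v$ through $s$, all landmarks of $A$ would. They would then see $u$ through $s$, and $u$ would not be a root. Using Lemma~\ref{lem:basic}(i), we may therefore restrict attention to the pairs such that $w$ sees neither $u$ nor $v$ through $s$.

For these pairs, every vertex $c\ne s$ on a geodesic from $s$ to $u$ satisfies $g(c)<0$. Indeed, the geodesic avoids $t$, so $c\in A$. If $g(c)=0$, then $s$ sees $v$ through $c$ and hence through $t$, which gives $\lambda=d(s,t)$.

Consider the fan of $A$ from $s$ to $w$. A geodesic from $w$ to $v$ passes through $y_{r-1},\dots,y_0$, so $g\ge0$ at these vertices. Geodesics from $s$ to $u$ therefore avoid them, and three possibilities remain. We will use that for every $x\in\overline A$,
\begin{equation}\label{eq:v}
d(x,v)=d(s,u)+\min\{d(x,s),\,d(x,t)-\lambda\}.
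\end{equation}

\begin{itemize}
\item \emph{$u=y_r$.} By \eqref{eq:v}, one bit per line tells whether $L\cap A$ resolves these pairs.

\item \emph{$u\in J_i$, where $i=r$ or $J_i$ contains a neighbor of $s$.} There are at most $\Delta+1$ such pieces. As $w$ sees $u$ through $y_i$ and $v$ through $t$, we have $g(y_i)\le0$ and
\[d(s,u)-d(y_i,u)=\lambda+d(w,y_i)-d(w,t).\]
So the line determines the offset of $u$ in $J_i$, and critical pairs have $u$ covered in $J_i$. By Lemma~\ref{lem:C}(c), $\Oh(1)$ bits give a set of covered vertices containing all the relevant roots. By \eqref{eq:v}, the pairs on this line with $u$ in this set have the same values of $g$ on $L\cap A$. One more bit tells whether these values all vanish, in which case we put the pairs in $Y$.

Naming the covered neighbors of the terminals takes $\Oh(\Delta)$ bits per piece. We then spend $\Oh(1)$ bits per piece and per line, so $\Oh(\Delta^2)$ bits in total.

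\item \emph{$u\in K=K_{r-1}$.} Write $c=y_r$ and $c'=y_{r-1}$. Then $s$ sees $u$ through $c$, $c'$ sees $v$ through $t$, and $g(c)<0\le g(c')$. For $x\in A\setminus K$,
\[g(x)=\min\bigl\{d(x,c)+d(c,u)-d(x,v),\ \ g(c')+[\,d(x,c')+d(c',v)-d(x,v)\,]\bigr\}.\]
By \eqref{eq:v}, the first term and the non-negative bracket depend only on $x$ and $\lambda$. So whether $L\cap(A\setminus K)$ resolves the pair depends only on $\lambda$ and on whether $g(c')=0$. With two bits per line, we discard the pairs that it resolves.

Among the remaining pairs, the critical ones with $g(c')=0$ have $u$ covered in $K$, hence in the set $C_0$ of $K$. On $C_0$, the extremes of $L\cap K$ decide whether $L\cap K$ resolves the pair, and we put the unresolved pairs in $Y$.

The remaining pairs with $g(c')>0$ are admissible for $(K;c,c')$. Indeed, the landmarks of $A\setminus K$ cannot see $u$ through $c'$, and those outside $A$ see $u$ through $s$ and then $c$. Their line for $K$ is $\lambda$ plus a constant. Lemma~\ref{lem:U}(a) for $K$ handles all lines but one, and we make that line explicit.\qedhere
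\end{itemize}
\end{proof}

\section{On Combining Partial Solutions to Establish the Algorithms}\label{sec:algo}

Fix an edge $s_0t_0$ of $H$ and start from the \emph{top piece} $(V\setminus\{s_0,t_0\};s_0,t_0)$. We split each prime piece into its middle and its halves, and each other non-empty piece into one component and the union of the rest. This gives a binary decomposition with $\Oh(n)$ pieces.

\begin{definition}[signature]
Let $(A;s,t)$, $B$ and $L$ be as in Proposition~\ref{prop:share}. The \emph{signature} of $L$ is the triple $(E,X,Y)$, where $Y$ is given by that proposition. The set $X\subseteq A\times B$ consists of the pairs given by the proposition with $A$ and $B$ exchanged, together with the open pairs of neighbors of a same terminal that $L\cap A$ resolves.

A set $S\subseteq A$ \emph{fits} a triple $(E,X,Y)$ if:
\begin{enumerate}
\item[$(f_1)$] $S$ contains $E\cap A$, and each offset in $S$ lies between two offsets in $E\cap A$,
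\item[$(f_2)$] $S\cup E$ resolves all pairs of $\overline A$,
\item[$(f_3)$] $S$ resolves all pairs of $X$,
\item[$(f_4)$] $S$ resolves every open pair $(u,v)\notin Y$ such that $u$ is a root for $S\cup E$.
\end{enumerate}
\end{definition}

Signatures are describable, since the extra pairs in $X$ cost at most $2\Delta^2$ bits. Fitting can be tested in polynomial time.

\begin{lemma}\label{lem:exchange}
The set $L\cap A$ fits the signature of $L$. If $S$ fits the signature of $L$, then $L'=(L\setminus A)\cup S$ is resolving.
\end{lemma}
\begin{proof}
For $x,x'\in\overline A$, the difference $d(w,x)-d(w,x')$ is monotone in the offset of $w\in B$. So the extremes of $L\cap B$ decide which pairs of $\overline A$ are resolved by $L\cap B$. They also decide whether a neighbor of $u\in A$ is closer than $u$ to all of $L\cap B$. This proves the first assertion. It also shows that $S\cup E$ and $L'$ have the same roots in $A$. Symmetrically, by $(f_1)$, $L'$ resolves all pairs of $\overline B$ and has the same roots in $B$ as $L$.

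By $(f_2)$, a pair not resolved by $L'$ can be written $(u,v)\in A\times B$. Choose one minimizing the distance from $u$ to a fixed vertex of $L'$. The pair is open, because $E\subseteq L'$.

If $u$ is a root for $L'$, the pair lies in $Y$ by $(f_4)$, so $L\cap B$ resolves it. If $v$ is a root, the pair is critical for $B$, so it lies in $X$ and $S$ resolves it. Both are impossible.

Hence $u$ and $v$ have neighbors $u'\in\overline A$ and $v'\in\overline B$ that are closer to every vertex of $L'$. These neighbors have the same distances to $L'$. By minimality, $u'=v'$, and this vertex is a terminal. As $L\cap B$ does not resolve $(u,v)$, the set $L\cap A$ does. So the pair lies in $X$, contradicting $(f_3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Call a family $\mathcal R$ of subsets of a piece $A$ \emph{representative} if, for every resolving set $L$ of size at most $k$, some $S\in\mathcal R$ satisfies $|S|\le|L\cap A|$ and makes $(L\setminus A)\cup S$ resolving. We compute such families bottom-up, starting with $\{\emptyset\}$ for the empty pieces.

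Given representative families for the two parts of $A$, form all unions of one set from each. If $A$ is prime, take each union both with and without the middle. Replacing the two parts of $L$ one after the other shows that the resulting family is representative.

To shrink it, run the algorithm describing signatures on every advice string of the allowed length, with its polynomial time bound. This lists $N=2^{\Oh(\Delta^2+k)}\cdot n^{\Oh(1)}$ triples, among them the signatures of all resolving sets of size at most $k$. For each triple, keep one smallest set of the family that fits it, if there is one.

The smaller family is still representative. Indeed, let $L_1=(L\setminus A)\cup S$ be resolving, with $S$ in the larger family and $|S|\le|L\cap A|$. By Lemma~\ref{lem:exchange}, $S$ fits the signature of $L_1$. So the set kept for this signature is no larger than $S$ and can replace it.

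Each piece takes time $N^3\cdot n^{\Oh(1)}$. At the top piece, we test every kept set together with every subset of $\{s_0,t_0\}$. This proves the first bound. For the second, we reject at once if the inequality of Lemma~\ref{lem:degree} fails. Otherwise $\Delta=\Oh(k)$.
\end{proof}

For the approximation scheme, we use that a constant number of extra landmarks removes all interaction across a separator.

\begin{lemma}[Sealing Lemma]\label{lem:seal}
Let $(P;p,q)$ be a piece, and let $W\supseteq\{p,q\}$ resolve all pairs of $\overline P$. One can add to $W$, in polynomial time, at most six vertices of $P$ so that every pair with a vertex in $P$ is resolved.
\end{lemma}
\begin{proof}
Add the neighbors of the terminals that are covered for $W$. There are at most six by Lemma~\ref{lem:covered}(iii). A landmark of $P$ is never covered, and adding landmarks creates no covered vertex. So no neighbor of a terminal remains covered, and by the same item no vertex of $P$ does. An unresolved pair with $u\in P$ and $v\notin P$ would have $g(p)=g(q)=0$. Then $u$ would be covered by Lemma~\ref{lem:covered}(i).
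\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Let $r=\lceil8/\varepsilon\rceil$. We maintain a set $Z$, initially empty. Let $\mathrm{opt}(Z)$ be the least number of vertices whose addition makes $Z$ resolving. For a piece $(P;p,q)$, let $c(P)$ be the least size of a set $S\subseteq P$ such that $Z\cup S\cup\{p,q\}$ resolves all pairs of $\overline P$.

As long as some piece of the binary decomposition has $c(P)\ge r$, take a lowest one. Sealing its two parts, and adding its middle if it is prime, shows that $c(P)\le2(r-1)+13$. So $P$ and an optimal set $S$ can be found by enumeration in time $n^{\Oh(r)}$. Let $Z'$ be obtained from $Z\cup S\cup\{p,q\}$ by sealing $P$. Then
\[|Z'|-|Z|\le c(P)+8\le(1+\varepsilon)\,c(P).\]

We claim that $\mathrm{opt}(Z')\le\mathrm{opt}(Z)-c(P)$. Let $L$ be an optimal completion of $Z$. By Lemma~\ref{lem:basic}(ii), a pair of $\overline P$ resolved by a vertex outside $P$ is resolved by $p$ or $q$. Hence $|L\cap P|\ge c(P)$. For the same reason, a pair outside $P$ resolved by $L\cap P$ is resolved by $p$ or $q$. All pairs meeting $P$ are resolved by $Z'$. So $Z'\cup(L\setminus P)$ is resolving, which proves the claim. We replace $Z$ by $Z'$ and continue.

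After at most $n$ rounds, the top piece has $c(P)<r$. Then $\mathrm{opt}(Z)\le r+1$, and we complete $Z$ optimally by enumeration. Each round adds at most $1+\varepsilon$ times the decrease of $\mathrm{opt}(Z)$, so the output has size at most $(1+\varepsilon)\,\mathrm{opt}(\emptyset)$.
\end{proof}

\section{Conclusion}

We showed that \MD{}, although \NP-complete on series-parallel graphs, is fixed-parameter tractable and has an approximation scheme on this class. Our arguments rely on separators of size two, for which the influence of a landmark on the other side is governed by a single offset. They do not apply to larger treewidth or to all planar graphs.

Several questions remain for treewidth two. We made no attempt to optimize the degree of the polynomial in Theorem~\ref{thm:fpt}, and we do not know whether its factor $2^{\Oh(k^2)}$ can be lowered to $2^{\Oh(k)}$ when the degree is unbounded. We also ask whether there is an approximation scheme running in time $f(\varepsilon)\cdot n^{\Oh(1)}$, and whether the optimum can be approximated within an additive constant.

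\begin{thebibliography}{99}
\bibitem{Belmonte} R.~Belmonte, F.~V.~Fomin, P.~A.~Golovach and M.~S.~Ramanujan. Metric dimension of bounded tree-length graphs. \emph{SIAM J. Discrete Math.} 31, 2017.
\bibitem{Benoit} T.~Benoit. Metric Dimension is NP-complete on graphs of treewidth two. arXiv:2610.21133, 2026.
\bibitem{BCKN} H.~L.~Bodlaender, M.~Cygan, S.~Kratsch and J.~Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Inf. Comput.} 243, 2015.
\bibitem{BP} \'E.~Bonnet and N.~Purohit. Metric dimension parameterized by treewidth. \emph{Algorithmica} 83, 2021.
\bibitem{BDP} N.~Bousquet, Q.~Deschamps and A.~Parreau. Metric dimension parameterized by treewidth in chordal graphs. arXiv:2303.10646, 2023.
\bibitem{Diaz} J.~D\'iaz, O.~Pottonen, M.~Serna and E.~J.~van Leeuwen. Complexity of metric dimension on planar graphs. \emph{J. Comput. Syst. Sci.} 83, 2017.
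\bibitem{Foucaud} F.~Foucaud, G.~B.~Mertzios, R.~Naserasr, A.~Parreau and P.~Valicov. Identification, location-domination and metric dimension on interval and permutation graphs. II. Algorithms and complexity. \emph{Algorithmica} 78, 2017.
\bibitem{Gutin} G.~Gutin, M.~S.~Ramanujan, F.~Reidl and M.~Wahlstr\"om. Alternative parameterizations of Metric Dimension. \emph{Theor. Comput. Sci.} 806, 2020.
\bibitem{HM} F.~Harary and R.~A.~Melter. On the metric dimension of a graph. \emph{Ars Combin.} 2, 1976.
\bibitem{HN} S.~Hartung and A.~Nichterlein. On the parameterized and approximation hardness of Metric Dimension. In \emph{Proc. CCC}, 2013.
\bibitem{JR} G.~Joret and C.~Rambaud. Neighborhood complexity of planar graphs. \emph{Combinatorica} 44, 2024.
\bibitem{KRR} S.~Khuller, B.~Raghavachari and A.~Rosenfeld. Landmarks in graphs. \emph{Discrete Appl. Math.} 70, 1996.
\bibitem{LP} S.~Li and M.~Pilipczuk. Hardness of Metric Dimension in graphs of constant treewidth. \emph{Algorithmica} 84, 2022.
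\bibitem{Slater} P.~J.~Slater. Leaves of trees. \emph{Congr. Numer.} 14, 1975.
\end{thebibliography}

\end{document}
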